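# $L^p$ theory for the nonstationary Stokes system with discontinuous coefficients and no-slip boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $L^p$ solvability, for all $1<p<\infty$, of the nonstationary Stokes system with the no-slip condition in Reifenberg flat domains. If the density and viscosity are independent of time, both may be merely measurable in one direction, and we obtain maximal $L^q(L^p)$ regularity. If the density is constant, the viscosity may be merely measurable in time, or may jump across a moving interface. The proof adapts a decomposition that Dong and Kim introduced for time-fractional equations.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain. We study
$$\rho u_t-\operatorname{div}(ADu)+\nabla\pi=f-\operatorname{div}F,\qquad \operatorname{div}u=0\quad\text{in }(0,T)\times\Omega,\tag{1}$$
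with $u=0$ on $\partial\Omega$ and at $t=0$. The density $\rho(x)$ and the viscosity tensor $A(t,x)$, which acts by $(A\xi)^i_k=A^{ij}_{kl}\xi^j_l$, are real and measurable on the whole space. They satisfy
$$\nu\le\rho\le\nu^{-1},\qquad |A\xi|\le\nu^{-1}|\xi|,\qquad A\xi:\xi\ge\nu|\xi|^2.\tag{2}$$
This includes the Newtonian stress $\mu(Du+Du^T)$ with bounded $\mu\ge\mu_0>0$. Indeed, since $\operatorname{div}Du^T=0$, one can take $A\xi=(\mu-\mu_0)(\xi+\xi^T)+\mu_0\xi$.

Let $V_p$ be the space of solenoidal fields in $W_0^{1,p}(\Omega)$. Velocities and data are extended by zero. A solution of (1) is a field $u\in L^q(0,T;V_p)$ such that
$$\iint(-\rho u\cdot\varphi_t+ADu:D\varphi)=\iint(f\cdot\varphi+F:D\varphi)$$
for all $\varphi\in C^1([0,T];V_{p'})$ with $\varphi(T)=0$.

### Previous results

**Constant coefficients.** Maximal regularity in smooth domains is classical; see [13]. In Lipschitz domains with $d\ge3$, Shen [19] proved resolvent estimates for $|1/p-1/2|<1/(2d)+\epsilon$, and Kunstmann and Weis [16] proved maximal regularity in that range. Shen [20] recently enlarged the resolvent range for solenoidal forces when $d=3$. For all $p$, Breit and Gaudin [3] treated $C^{1,\alpha}$ domains, and Geng and Shen [12] proved resolvent estimates in $C^1$ domains. Liang [17] proved maximal regularity in $C^1$ domains in November 2026.

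**Variable coefficients with the no-slip condition.** The results for all $p$ assume continuous coefficients, as in [2, 21], or separated interfaces of class at least $W^{2-1/r}_r$ with $r>d$, as in [18].

**Rough coefficients.** Dong and Kim [7] solved the *stationary* problem in Reifenberg flat domains, with coefficients measurable in one direction. For the nonstationary problem with coefficients measurable in $t$ and VMO in $x$, there are interior estimates [11], whole-space solvability [10], and boundary estimates under the Lions *slip* condition [9, 10]. For bounded measurable $A(x)$ on $\mathbb R^d$, see [14].

To our knowledge, the nonstationary no-slip problem has remained open for both classes of rough coefficients. As noted in [9], the stationary method fails because local solutions lack regularity in time. Under the no-slip condition even the boundary Caccioppoli inequality is false [5]. We solve the problem for both classes.

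### New results

Write $\langle g\rangle_{s,B}=(|B|^{-1}\int_B|g|^s)^{1/s}$ and $\langle g\rangle_B=\langle g\rangle_{2,B}$. Orthonormal coordinates $x=(x_1,x')$ with origin at the centre of a ball $B_r$ are *$\gamma$-flat* for that ball if either $B_r\subset\Omega$ or
$$B_r\cap\{x_1>\gamma r\}\subset B_r\cap\Omega\subset\{x_1>-\gamma r\}.$$

As in [7], fix $R_*>0$ such that $\operatorname{diam}\Omega\le1/R_*$ and every ball of radius at most $R_*$ centred on $\partial\Omega$ has $\frac1{16}$-flat coordinates. Let $R_0\in(0,R_*]$ be arbitrary. A ball of radius at most $R_0$ is *admissible* if it lies in $\Omega$ or is centred on $\partial\Omega$.

**Hypothesis $(A_\gamma)$.** The tensor $A$ is independent of $t$. Every admissible ball $B_r$ has $\gamma$-flat coordinates, and coefficients $\bar\rho(x_1),\bar A(x_1)$ satisfying (2), such that
$$\big\langle|\rho-\bar\rho|+|A-\bar A|\big\rangle_{1,B_r}\le\gamma.$$

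**Hypothesis $(B_\gamma)$.** We have $\rho=\bar\rho=1$. For every $t_0$, every admissible ball $B_r$ has $\gamma$-flat coordinates, and a tensor $\bar A(t,x_1)$ satisfying (2), such that
$$\langle A-\bar A\rangle_{1,(t_0-r^2,t_0+r^2)\times B_r}\le\gamma .$$
Moreover, the *shear block* $a=(\bar A^{ij}_{11})_{i,j\ge2}$ depends only on $t$ or only on $x_1$. The coordinates and this alternative may change from one cylinder to another.

Let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\theta\}$. In general $\theta=\pi/2$. If $A$ is symmetric, any $\theta\in[\pi/2,\pi)$ is allowed.

**Theorem A.** Let $1<p<\infty$. There is $\gamma=\gamma(d,p,\nu,\theta,R_*)>0$ such that $(A_\gamma)$ implies the following.

(i) For $\lambda\in\Sigma$ and $F,h\in L^p(\Omega)$, there is a unique $u\in V_p$ solving
$$\lambda\rho u-\operatorname{div}(ADu)+\nabla\pi=|\lambda|^{1/2}h-\operatorname{div}F\tag{3}$$
against test fields in $V_{p'}$. For every finite family of such problems,
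$$\Big\|\Big(\sum_j|Du_j|^2+|\lambda_j||u_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|F_j|^2+|h_j|^2\Big)^{1/2}\Big\|_p.$$

(ii) For $1<q<\infty$, $T<\infty$ and $f,F\in L^q(0,T;L^p)$, problem (1) has a unique solution $u\in L^q(0,T;V_p)$, and
$$\|Du\|_{L^qL^p}\le C(\|f\|_{L^qL^p}+\|F\|_{L^qL^p}).$$
If $F=0$, then also $\|u_t\|_{L^qL^p}\le C\|f\|_{L^qL^p}$.

The constants depend only on $d,p,q,\nu,\theta,\Omega,R_0$.

**Theorem B.** Let $1<p<\infty$. There is $\gamma=\gamma(d,p,\nu,R_*)>0$ such that $(B_\gamma)$ implies the following. For $T<\infty$ and $f,F\in L^p((0,T)\times\Omega)$, problem (1) has a unique solution $u\in L^p(0,T;V_p)$, and
$$\|Du\|_p\le C(d,p,\nu,\Omega,R_0,T)\,(\|f\|_p+\|F\|_p).$$

Since $\gamma$ is independent of $R_0$, the theorems apply for every $p$ in a $C^1$ domain in each of these cases.

* The tensor $A$ is measurable in $t$ and VMO in $x$, and $\rho=1$.
* The density and viscosity are piecewise constant, with jumps of any size across the boundaries of finitely many $C^1$ subdomains, any two disjoint or nested. The interfaces may touch each other or the wall, since they are then tangent.
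* The density is constant, and a piecewise constant viscosity jumps across a moving interior interface, locally of the form $x_1=\phi(t,x')$ with $\phi\in C^1$.

For $\rho=1$ and $A=I$, Theorem A extends the resolvent and maximal regularity theorems of [12, 17] from bounded $C^1$ domains to Reifenberg flat domains, whose boundaries may be fractal. We do not treat variable density or $q\ne p$ when $A$ depends on time.

### Method

Dong and Kim [8] handle a nonlocal time derivative by working on cylinders that are infinite in time and splitting $u=w+\tilde v+\hat v$. There $w$ carries the data, $\tilde v$ is driven by tangential derivatives, and $\hat v$ solves a simpler equation whose only rough coefficient is $a^{11}$. Strong maximal functions control the nonlocal errors.

We use this scheme against the nonlocal pressure. Our simpler equation is that of a shear flow, and $(B_\gamma)$ is modelled on the hypothesis of [8]. Two further ingredients are needed. Explicit solenoidal test fields remove the pressure from the local estimates. At the wall, one pressure term remains that is not small on any single cylinder. It affects only a thin layer, and this makes it small in $L^p$.

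## 2. Tools

Put $\Lambda=|\partial_t|^{1/2}$ and
$$\mathcal Dg(t)^2=\int_{\mathbb R}\frac{|g(t)-g(s)|^2}{|t-s|^2}\,ds,\qquad [g]_I^2=\iint_{I\times I}\frac{|g(t)-g(s)|^2}{|t-s|^2}\,ds\,dt.$$
We use five published results.

**(T1)** [7, Theorem 2.4]. Under $(A_\gamma)$ with $\gamma\le\gamma(d,p,\nu,R_*)$, problem (3) with $\lambda=0$ is uniquely solvable in $V_p$ for each $F\in L^p$. The hypothesis on $A$ in [7] agrees with ours up to constant factors in $\gamma$ and $R_0$.

**(T2)** The domain $\Omega$ is a John domain [7, Remark 3.3]. Hence the divergence has a linear right inverse $\mathcal B$, bounded from mean-zero $L^s(\Omega)$ to $W^{1,s}_0(\Omega)$ for all $1<s<\infty$ [1]. Correcting smooth approximations by $\mathcal B$ shows that $\bigcap_sV_s$ is dense in each $V_p$.

**(T3)** [23]. Let $\mathfrak m(\tau)$, $\tau\ne0$, be a $C^1$ family of operators between closed subspaces of $L^p$ spaces. Suppose that $\{\mathfrak m(\tau)\}$ and $\{\tau\mathfrak m'(\tau)\}$ are *R-bounded*, meaning that they satisfy square function estimates as in Theorem A(i). Then $\mathfrak m$ is a Fourier multiplier on $L^q(\mathbb R;L^p)$ for $1<q<\infty$, with norm controlled by $p$, $q$ and the R-bounds.

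**(T4)** [22]. For $2\le p<\infty$, $\|\mathcal Dg\|_p\le C(\|\Lambda g\|_p+\|g\|_p)$. Also $\|\mathcal Dg\|_2=c\|\Lambda g\|_2$.

**(T5)** This is the local form of the estimate of [6] in one space dimension. Let $a$ be a bounded elliptic matrix depending only on $t$ or only on $x_1$. Suppose that $Y,D_1Y\in L^2$ and $Y_t=D_1(aD_1Y+g)$ in an open rectangle. Then on compact subrectangles, for every $s<\infty$,
$$\|D_1Y\|_{L^s}\le C(\|D_1Y\|_2+\|g\|_\infty),$$
where the norms on the right are over the whole rectangle.

Write $I_r=(-r^2,r^2)$, $K_r=(-r,r)^d$, $K_r'=(-r,r)^{d-1}$ and $Q_r=I_r\times K_r$. For $t\in I$, the mean $g_I$ satisfies $|g(t)-g_I|\le|I|^{1/2}\mathcal Dg(t)$. Combining this with Poincaré's inequality in $x$ gives
$$\|u-u_{Q_r}\|_{L^s(Q_r)}\le Cr\,\big\||Du|+\mathcal Du\big\|_{L^s(Q_r)}.\tag{4}$$
We also use the elementary bounds
$$\|g-g_I\|_{L^2(I)}\le|I|^{1/2}[g]_I,\qquad \|\Lambda(\chi g)\|_2\le C_\chi([g]_I+\|g\|_{L^2(I)})\quad\text{for }\chi\in C_c^\infty(I).\tag{5}$$

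The next lemma is a version of the argument of Caffarelli and Peral [4] and Shen [19]. Balls are Euclidean in $\mathbb R^d$, or are taken in the metric $\max(|t|^{1/2},|x|)$ in $\mathbb R^{1+d}$. Put $M_sg(z)=\sup_{B\ni z}\langle g\rangle_{s,B}$.

**Lemma 1.** Let $2<p<\infty$, $U\in L^2$ and $E\in L^p$. Suppose that on each ball $B$ we have $|U|\le U_1+U_2$, where
$$\langle U_1\rangle_{2p,B}\le C_0\langle U\rangle_{kB}+\inf_BE,\qquad \langle U_2\rangle_B\le\inf_BE .$$
Then $\|U\|_p\le C(d,p,k,C_0)\|E\|_p$.

*Proof.* Let $O_t=\{M_2U>t\}$. Apply Vitali's lemma to the balls $B(z,\operatorname{dist}(z,O_t^c))$. This gives balls $B_i$ covering $O_t$, each meeting $O_t^c$, with $\sum|B_i|\le C|O_t|$. For large $K$,
$$O_{Kt}\cap B_i\subset\{M_2(U1_{3B_i})>Kt\}.$$
Let $\eta\le1$. If $\inf_{B_i}E\le\eta t$, the hypothesis on $3B_i$ and the maximal theorem bound the measure of this set by $C(K^{-2p}+\eta^2)|B_i|$. Therefore
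$$|O_{Kt}|\le C(K^{-2p}+\eta^2)|O_t|+|\{E>\eta t\}|.$$
Choose $K$ and $\eta$ so that $CK^p(K^{-2p}+\eta^2)\le\frac12$. Integrate against $t^{p-1}$ over $(0,t_1)$; the integrals are finite because $|O_t|\le Ct^{-2}$. Absorb the first term and let $t_1\to\infty$. ∎

For balls of radius at least $r_0$ we will take $U_2=|U|$ and add to $E$ the function $M^{r_0}U$, defined like $M_2U$ but using only these balls. It is bounded and in weak $L^2$, so
$$\|M^{r_0}U\|_p\le C_{r_0}\|U\|_2.\tag{6}$$

From now on, $C$ depends only on $d,p,\nu,\theta$ unless subscripts show otherwise. The symbol $\|\cdot\|_G$ denotes the $L^2(G)$ norm.

## 3. Local analysis

We treat two settings together.

* **(R)** The resolvent problem. Here $H=\mathbb C$, $\Lambda=|\lambda|^{1/2}$ and $\sigma=\lambda/|\lambda|$.
* **(E)** The evolution problem on the whole time axis. Here $H=L^2(\mathbb R_t)$, $\Lambda=|\partial_t|^{1/2}$, and $\sigma$ has symbol $i\operatorname{sgn}\tau$.

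Thus $\partial:=\sigma\Lambda^2$ is $\lambda$ or $\partial_t$. For $H$-valued fields put
$$e(u)^2=|Du|_H^2+|\Lambda u|_H^2,\qquad \mathfrak a(u,\varphi)=\int\big[\rho(\sigma\Lambda u,\Lambda\varphi)_H+(ADu,D\varphi)_H\big]dx.$$
Let $X(G)$ be the space of solenoidal $\varphi\in H^1_0(G;H)$ with $e(\varphi)\in L^2$.

Following Kaplan [15], set $\Theta=1+\nu^2\sigma/2$. In (R) with symmetric $A$, take instead $\Theta=\sigma^{1/2}$ and replace $\bar A$ by its symmetric part. Then
$$\operatorname{Re}\big[\rho(\sigma z,\Theta z)_H+(A\xi,\Theta\xi)_H\big]\ge c(|z|_H^2+|\xi|_H^2).\tag{7}$$
So the Lax–Milgram lemma applies to $\mathfrak a$ on $X(G)$. The same holds for the form $\bar{\mathfrak a}$ with coefficients $\bar\rho,\bar A$.

**Normalization.** Fix $x_0\in\Omega$, a time $t_0$, and $r\le c(d)R_0$. Apply the hypothesis to $B_{4\sqrt d\,r}(x_0)$ if this ball lies in $\Omega$. Otherwise apply it to the ball of twice that radius centred at a point of $\partial\Omega\cap B_{4\sqrt d\,r}(x_0)$. Translate, rotate, and rescale by $u\mapsto r^{-1}u(r^2t,rx)$ and $\lambda\mapsto r^2\lambda$, so that $(t_0,x_0)=0$ and $r=1$.

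With $\gamma'=C(d)\gamma<1/8$, there is then $b<0$ such that
$$K_4\cap\{x_1>b+\gamma'\}\subset K_4\cap\Omega\subset\{x_1>b\}.$$
In the interior case take $b=-5$. Put
$$L=\{b<x_1<b+4\gamma'\},\qquad \omega=|\rho-\bar\rho|+|A-\bar A|+1_L .$$
The function $\omega$ is bounded, and its mean on $K_4$ (on $Q_4$ under $(B_\gamma)$) is at most $C\gamma$. Finally let $J_r=(\max(b,-r),r)$ and $G_r=J_r\times K_r'$.

A *model solution in $G_r$ with force $g$* is a solenoidal $v\in H^1(G_r;H)$ with $e(v)\in L^2$, vanishing on $\{x_1=b\}$ if $b>-r$, such that
$$\bar{\mathfrak a}(v,\varphi)=\int(g,\varphi)_H\qquad\text{for all }\varphi\in X(G_r).$$
We extend $v$ by zero to $x_1<b$.

**Lemma 2 (tangential derivatives).** Let $1\le r<R\le2$, and let $v$ be a model solution in $G_R$ with force $g$. For $k\ge2$,
$$\|e(D_kv)\|_{G_r}\le C_{r,R}\big(\|e(v)\|_{G_R}+\|g\|_{G_R}\big).$$

*Proof.* Take $\eta\in C_c^\infty(K_R)$ equal to $1$ on $K_r$. Let $z=\delta_hv$ be a difference quotient in the direction $e_k$, with $h$ small. Define
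$$\beta(x)=\int_0^1(\nabla\eta^2\cdot z)(x-she_k)\,ds,\qquad \varphi=\delta_{-h}(\eta^2z)-\beta e_k .$$
Since $D_k\beta=\delta_{-h}\operatorname{div}(\eta^2z)$, we have $\varphi\in X(G_R)$. The coefficients do not depend on $x_k$, so testing with $\Theta\varphi$ gives
$$\bar{\mathfrak a}(z,\Theta\eta^2z)=-\bar{\mathfrak a}(v,\Theta\beta e_k)-\int(g,\Theta\varphi)_H .$$
By (7), the real part of the left side is at least $c\|\eta e(z)\|^2-C_{r,R}\|Dv\|^2$. Also
$$\|e(\beta)\|+\|\varphi\|\le C_{r,R}(\|\eta e(z)\|+\|Dv\|).$$
Apply Young's inequality and let $h\to0$. ∎

**Lemma 3 (moving test fields into $\Omega$).** There is a linear map $P:X(G_2)\to X(\Omega)$ such that $P\varphi$ is supported in $\overline{K_2}$, $P\varphi=\varphi$ outside $L$, and $\|e(P\varphi)\|\le C\|e(\varphi)\|$.

*Proof.* Choose a smooth $\vartheta$ with $\vartheta(y)=y-2\gamma'$ for $y\le b+2\gamma'$ and $\vartheta(y)=y$ for $y\ge b+4\gamma'$. We can arrange $1\le\vartheta'\le C$ and $|\vartheta''|\le C/\gamma'$. Use the Piola transform
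$$(P\varphi)^1(x)=\varphi^1(\vartheta(x_1),x'),\qquad (P\varphi)^k(x)=\vartheta'(x_1)\varphi^k(\vartheta(x_1),x')\quad(k\ge2).$$
It is solenoidal and supported in $\overline{K_2}\cap\{x_1\ge b+2\gamma'\}\subset\Omega$. The term of $DP\varphi$ containing $\vartheta''$ is controlled by $\|\varphi\|_L\le4\gamma'\|D_1\varphi\|_L$. ∎

We will use Lemma 3 through the identity
$$\bar{\mathfrak a}(u,\varphi)=(\bar{\mathfrak a}-\mathfrak a)(u,\varphi)+\mathfrak a(u,\varphi-P\varphi)+\mathfrak a(u,P\varphi).\tag{8}$$

For real $\psi\in C_c^\infty(K_1')$, write $g_\psi=\int g\psi\,dx'$. Let $D'$ denote the gradient in $x'$.

**Lemma 4 (reduction to a shear flow).** Let $v$ be a model solution in $G_1$ whose force vanishes (for $t\in I_1$ in case (E)). Then $Y=(v^2_\psi,\dots,v^d_\psi)$ satisfies
$$\partial(\bar\rho Y+\Pi)=D_1\big(aD_1Y+a_*(D'v)_\psi+g_*\big)\tag{9}$$
in $J_1$, respectively $I_1\times J_1$. Here $a$ is the shear block, $|a_*|\le C$, and at each time
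$$|g_*(x_1)|\le C\|\psi\|_{C^2}|x_1|^{1/2}\|Dv\|_{G_1},\qquad \Pi(x_1)=\int_{G_1}\mathcal G(x_1,y)v(y)\,dy .$$
The kernel $\mathcal G$ is independent of time and bounded by $C\|\psi\|_{C^1}$. It satisfies $\mathcal G(x_1,y)=\mathcal G(0,y)$ unless $y_1$ lies between $0$ and $x_1$. Moreover,
$$|(Dv)_\psi|\le|D_1Y|+C|(D'v)_\psi|.\tag{10}$$

*Proof.* Fix $\zeta_0\in C_c^\infty(0,1)$ with integral $1$, and let $Z_0(y)=\int_{-\infty}^y\zeta_0$. For $\zeta\in C_c^\infty(J_1)$ put
$$Z(y_1)=\int\zeta(x_1)\big(1_{x_1<y_1}-Z_0(y_1)\big)dx_1 .$$
Then $Z\in C_c^\infty(J_1)$ and $Z'=\zeta-\zeta_0\int\zeta$. For $k\ge2$, the field $\varphi=Z'\psi\,e_k-ZD_k\psi\,e_1$ is solenoidal. Use it as a test field, multiplied in case (E) by a function in $C_c^\infty(I_1)$.

First, $\int\bar\rho v\cdot\varphi=\int(\bar\rho Y^k+\Pi^k)\zeta\,dx_1$, where
$$\Pi^k(x_1)=-\int_{G_1}\bar\rho\,\big[\zeta_0\psi v^k+(1_{x_1<y_1}-Z_0)D_k\psi\,v^1\big]dy .$$
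Second, $D\varphi$ consists of the entry $\psi D_1\zeta$ and terms of $L^2$ norm at most $C\|\psi\|_{C^2}\|\zeta\|_2$. Hence
$$\int\bar ADv:D\varphi=\int\big((\bar ADv)^k_1\big)_\psi D_1\zeta\,dx_1-\int f_*^k\zeta\,dx_1,$$
with $\|f_*\|_{J_1}\le C\|\psi\|_{C^2}\|Dv\|_{G_1}$. Set $g_*=\int_0^{x_1}f_*$. Substituting $D_1v^1=-\sum_{j\ge2}D_jv^j$ gives (9) and (10). ∎

## 4. Proof of Theorem A

**Lemma 5.** In case (R), a model solution $v$ in $G_2$ with zero force satisfies
$$\|e(v)\|_{L^\infty(G_{1/2})}\le C\|e(v)\|_{G_2},$$
uniformly in $\lambda\in\Sigma$.

*Proof.* Put $N=\|\psi\|_{C^2}\|e(v)\|_{G_1}$. We first show that
$$|(Dv)_\psi|+\Lambda|v_\psi|\le CN\quad\text{on }J_{1/2}.\tag{11}$$
The functions $(D'v)_\psi$ and $\Lambda v^1_\psi$ have derivatives $-(D_1v)_{D'\psi}$ and $\Lambda\sum_{k\ge2}v^k_{D_k\psi}$. They are therefore bounded by $CN$ in $H^1(J_1)$, hence pointwise. Equation (9) becomes
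$$\lambda\bar\rho Y-D_1(aD_1Y+g_1)=\Lambda g_2,\qquad |g_1|+|g_2|\le CN .$$
The function $W=|aD_1Y+g_1|+\Lambda|Y|$ satisfies
$$|D_1W|\le C\Lambda(W+N),\qquad\|W\|_{J_1}\le CN.$$
If $\Lambda\le1$, this gives $W\le CN$.

Let $\Lambda>1$ and $y\in J_{1/2}$. Take $\eta=\eta_0e^{-\epsilon\Lambda|x_1-y|}$, where $\eta_0\in C_c^\infty(-1,1)$ equals $1$ on $(-\frac34,\frac34)$. Testing with $\Theta\eta^2Y$ gives
$$\int\eta^2(|D_1Y|^2+\Lambda^2|Y|^2)\le CN^2\int\eta^2+C\int|D_1\eta|^2|Y|^2 .$$
We have $|D_1\eta|\le\epsilon\Lambda\eta+C$ and $\|Y\|_{J_1}\le CN/\Lambda$. For a small fixed $\epsilon$, it follows that $\int\eta^2W^2\le CN^2/\Lambda$. So the mean of $W$ on $(y,y+1/(4\Lambda))$ is at most $CN$. The bound on $D_1W$ now gives $W(y)\le CN$. Together with (10), this proves (11).

By repeated use of Lemma 2, each $D'^jv$ is a model solution in $G_1$ with zero force, and $\|e(D'^jv)\|_{G_1}\le C_j\|e(v)\|_{G_2}$. Apply (11) to these fields and a countable dense set of $\psi$. For almost every $x_1\in J_{1/2}$, the function $\mathcal V=(Dv,\Lambda v)(x_1,\cdot)$ then satisfies
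$$\Big|\int\psi\,D'^j\mathcal V\,dx'\Big|\le C_j\|\psi\|_{C^2}\|e(v)\|_{G_2}\qquad\text{for all }j,\psi.$$
Thus all derivatives of $\mathcal V$ are controlled in one fixed negative Sobolev space on $K_1'$. Sobolev embedding bounds $\mathcal V$ on $K'_{1/2}$. ∎

**Proof of (i).** The case $p=2$ follows from (7). Let $p>2$. The operator $V_p\to V_{p'}^*$ in (3) is a compact perturbation of the isomorphism in (T1). It is injective by (7), so it is an isomorphism.

We prove the square function estimate by summing local $L^2$ estimates, as in [16]. Put
$$U^2=\sum_je(u_j)^2,\qquad \Phi^2=\sum_j(|F_j|^2+|h_j|^2).$$
We know that $U\in L^p$. Let $B$ be a ball of radius less than $r_0=c(d)R_0$ that meets $\Omega$. Normalize at a point of $B\cap\Omega$ so that $B$ has radius $1/4$. Then $B\subset K_{1/2}$.

Let $w_j\in X(G_2)$ solve $\bar{\mathfrak a}(w_j,\cdot)=\bar{\mathfrak a}(u_j,\cdot)$ on $X(G_2)$. By (8),
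$$\|e(w_j)\|_{G_2}\le C\big\|\omega e(u_j)+|F_j|+|h_j|\big\|_{K_2}.$$
Lemma 5 applies to $v_j=u_j-w_j$. Set $U_1^2=\sum e(v_j)^2$ and $U_2^2=\sum e(w_j)^2$. Fix
$$p_0=(p+2)/2,\qquad \alpha=1/2-1/p_0.$$
Summing squares and using Hölder's inequality, we get
$$\|U_2\|_{K_2}\le C\inf_B(\gamma^\alpha M_{p_0}U+M_2\Phi),\qquad \|U_1\|_{L^\infty(B)}\le C(\|U\|_{K_2}+\|U_2\|_{K_2}).$$
Apply Lemma 1 with $E=C(\gamma^\alpha M_{p_0}U+M_2\Phi)+M^{r_0}U$. For small $\gamma$ the first term is absorbed, and
$$\|U\|_p\le C\big(\|\Phi\|_p+\|M^{r_0}U\|_p\big).\tag{12}$$
This constant is independent of $\Omega$ and $R_0$. Now (6) and $\|U\|_2\le C\|\Phi\|_2\le C_\Omega\|\Phi\|_p$ prove (i) for $p>2$.

The adjoint of the map $(F,h)\mapsto(Du,\Lambda u)$ is the same map for $(A^*,\bar\lambda)$. Solvability and the estimate for $p<2$ follow by duality.

**Proof of (ii).** Let $\mathfrak m(\tau)$ be the map $(F,h)\mapsto(Du,\Lambda u)$ for $\lambda=i\tau$. It is R-bounded by (i). The field $\tau\partial_\tau u$ solves (3) with data $(0,\frac12h-\rho\sigma\Lambda u)$, so $\tau\mathfrak m'(\tau)$ is R-bounded too.

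By (T3), the solution $u\in X(\Omega)$ of problem (E) with right side $-\operatorname{div}F$ lies in $L^q(\mathbb R;V_p)$ whenever $F\in L^2\cap L^qL^p$, and
$$\|Du\|_{L^qL^p}+\|\Lambda u\|_{L^qL^p}\le C_{q,\Omega,R_0}\|F\|_{L^qL^p}.\tag{13}$$
Every $f$ can be written as $-\operatorname{div}F$ with $\|F\|_{L^p(\Omega)}\le C_\Omega\|f\|_p$, by integrating in one variable. The multiplier for $f\mapsto u_t$ is $i\operatorname{sgn}\tau$ times the entry $h\mapsto\Lambda u$ of $\mathfrak m$, so it is also bounded. By the energy identity, $u$ vanishes for $t<0$ if the data do. Existence and both estimates follow by approximating the data, using (T2) for the test fields.

For uniqueness, let $u\in L^q(V_p)$ be any solution with datum $F$ and $f=0$. Let $z\in L^{q'}(V_{p'})$ solve the backward adjoint problem with datum $F^*$. Extend both by zero outside $(0,T)$. For a mollifier $\eta_\epsilon$ supported in $(0,\epsilon)$, test the two equations with $\int\eta_\epsilon(s)z(t+s)\,ds$ and $\int\eta_\epsilon(s)u(t-s)\,ds$, respectively. The terms with time derivatives coincide. Subtracting and letting $\epsilon\to0$ gives
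$$\iint F^*:Du=\iint F:Dz.\tag{14}$$
Since $F^*$ is arbitrary, $F=0$ implies $u=0$. ∎

The proof of (14) also works when $A$ depends on time.

## 5. Proof of Theorem B

Assume $(B_\gamma)$ and $p>2$. Let $F\in L^2\cap L^p(\mathbb R\times\Omega)$, and let $u\in X(\Omega)$ solve problem (E) with right side $-\operatorname{div}F$. Assume for now that $Du\in L^p$. Put
$$U=|Du|+\mathcal Du.$$

### 5.1. The half derivative

In the next lemma the leading constant does not depend on $\Omega$ or $R_0$. This is what makes $\gamma$ independent of $R_0$.

**Lemma 6.** If $\gamma$ is small, then
$$\|U\|_p\le C(\|Du\|_p+\|F\|_p)+C_{\Omega,R_0}\|F\|_2.$$

*Proof.* The field $u$ solves the classical Stokes system with datum $S=F+(I-A)Du$. Theorem A applies to that system with $\theta=3\pi/4$. In particular $U\in L^p$, by (13) and (T4). We improve the constant at high frequencies.

Let $z$ solve (3) with $\rho=1$, $A=I$, $h=0$ and datum $G$. We claim that for fixed real $\eta\in C_c^\infty(\mathbb R^d)$,
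$$\|\eta e(z)\|_2^2\le C\|\eta G\|_2^2+o(1)\|G\|_2^2\qquad\text{as }|\lambda|\to\infty\text{ in }\Sigma,\tag{15}$$
uniformly in $G$. Let $\|G\|_2=1$, so that $\|e(z)\|_2\le C$. The operator $\mathcal Kz=\mathcal B(\nabla\eta^2\cdot z)$ is bounded from the $L^2$ closure of $V_2$ into $H_0^1$, hence compact into $L^2$. Testing with $\Theta(\eta^2z-\mathcal Kz)$ gives
$$\|\eta e(z)\|_2^2\le C\|\eta G\|_2^2+C_{\eta,\Omega}\big(\|z\|_2+\|\mathcal K\Lambda z\|_2\big).$$
Here $\|z\|_2\le C/\Lambda$. The equation also gives $|\int\Lambda z\cdot\varphi|\le C\Lambda^{-1}\|D\varphi\|_2$ for $\varphi\in V_2$. So $\Lambda z\rightharpoonup0$ along every sequence of problems with $|\lambda|\to\infty$. Compactness proves (15).

Take finitely many $\eta_i$ with supports of diameter at most $r_0$ and $\sum\eta_i^2=1$ on $\Omega$. Consider a family of problems with all $|\lambda_j|\ge\tau_0$, and put $\mathcal Z^2=\sum e(z_j)^2$ and $\Phi^2=\sum|G_j|^2$. For a ball $B$ of radius at least $r_0$, sum (15) over $j$ and over the $\eta_i$ whose supports meet $B$. As $\tau_0\to\infty$, this gives
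$$M^{r_0}\mathcal Z(x)\le CM_2\Phi(x)+o(1)\,(r_0+\operatorname{dist}(x,\Omega))^{-d/2}\|\Phi\|_2.$$
By (12), $\|\mathcal Z\|_p\le C\|\Phi\|_p$ once $\tau_0$ is large, depending on $\Omega$ and $R_0$.

Thus the holomorphic family $\mathfrak n(\lambda):G\mapsto\lambda^{1/2}z$ has R-bound at most $C$ on $\Sigma\cap\{|\lambda|\ge\tau_0\}$. By Cauchy's formula on circles of radius $|\tau|/2$, so does $\tau\partial_\tau\mathfrak n(i\tau)$ for $|\tau|\ge2\tau_0$. Split the time frequencies smoothly at scale $\tau_0$. Apply (T3) to the high part and Mikhlin's theorem to the low part. With (T4), we obtain
$$\|\mathcal Du\|_p\le C\|S\|_p+C_{\Omega,R_0}\|u\|_p.$$
Summing (4) over a grid gives $\|u\|_p\le Cr\|U\|_p+C_r\|u\|_2$. Choose $r$ small and use $\|u\|_2\le C_\Omega\|F\|_2$. ∎

### 5.2. Splitting the shear flow

Write $\mathcal C_r=I_r\times J_r$.

**Lemma 7.** Let $Y\in L^2(I_{2\kappa};H^1(J_{2\kappa}))$ vanish at $x_1=b$ if $b>-2\kappa$. Suppose that
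$$\partial_t(Y+\phi)=D_1(aD_1Y+g_0+g_1)\quad\text{in }\mathcal C_{2\kappa}.$$
Put $\delta=\langle g_1\rangle_{\mathcal C_{2\kappa}}+\kappa^{-1}\sup_{x_1}[\phi(\cdot,x_1)]_{I_{2\kappa}}$. Then $Y=\tilde Y+\hat Y$, where
$$\langle D_1\tilde Y\rangle_{\mathcal C_\kappa}\le C\delta,\qquad \langle D_1\hat Y\rangle_{2p,\mathcal C_\kappa}\le C\big(\langle D_1Y\rangle_{\mathcal C_{2\kappa}}+\|g_0\|_\infty+\delta\big).$$

*Proof.* Rescale to $\kappa=1$. Let $\tilde\phi=\chi(t)(\phi-\phi_{I_2})$, where $\chi\in C_c^\infty(I_2)$ equals $1$ on $I_{3/2}$. By (5), $\|\Lambda\tilde\phi\|_2\le C\delta$. By (7) and Lax–Milgram, the problem
$$\partial_t(\tilde Y+\tilde\phi)=D_1(aD_1\tilde Y+g_11_{\mathcal C_2})\quad\text{in }\mathbb R\times J_2$$
has a solution with zero boundary values and $\|D_1\tilde Y\|_2\le C\delta$.

The difference $\hat Y=Y-\tilde Y$ solves $\hat Y_t=D_1(aD_1\hat Y+g_0)$ in $\mathcal C_{3/2}$. If $b>-3/2$, reflect across $x_1=b$, oddly for $\hat Y$ and evenly for $a$ and $g_0$. Now apply (T5). ∎

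### 5.3. The a priori estimate

**Proposition 8.** If $\gamma$ is small, then $\|Du\|_p\le C_{\Omega,R_0}(\|F\|_p+\|F\|_2)$.

*Proof.* Let $\kappa\in(0,1/8)$ be chosen later, and assume $\gamma\le\kappa$. We verify the hypothesis of Lemma 1 for $|Du|$.

Let $B$ be a parabolic ball of radius less than $r_1=c(d)\kappa R_0$ that meets $\mathbb R\times\Omega$. Normalize at a point of the intersection so that $B$ has radius $\kappa/2$. Then $B\subset Q_\kappa$ and $Q_{2\kappa}\subset kB$, with $k=k(d)$. Put
$$N=\|U\|_{Q_4},\qquad N_\kappa=\langle U\rangle_{I_{2\kappa}\times K_1},\qquad \varepsilon=\|\omega U\|_{Q_4}+\|F\|_{Q_4}.$$

*Step 1: comparison on an infinite cylinder.* Let $u_0=u_{Q_4}$ if $b\le-3$, and $u_0=0$ otherwise. In the second case $u$ vanishes on a fixed fraction of $Q_4$. So (4) gives $\|u-u_0\|_{Q_4}\le CN$ in both cases.

Take $\chi\in C_c^\infty(I_4)$ equal to $1$ on $I_2$. Set $\tilde u=\chi(u-u_0)$ and $g=\chi'(u-u_0)$. By (5), $\|e(\tilde u)\|_{K_2}+\|g\|_{K_2}\le CN$. For $\varphi\in X(\Omega)$,
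$$\mathfrak a(\tilde u,\varphi)=\int\big[(\chi F,D\varphi)_H+(g,\varphi)_H\big]dx.$$
If $L$ meets $K_2$, then $u_0=0$. Poincaré's inequality across $L$ and (5) then give $\|e(\tilde u)\|_{L\cap K_2}+\|g\|_{L\cap K_2}\le C\varepsilon$. Hence, by (8),
$$\Big|\bar{\mathfrak a}(\tilde u,\varphi)-\int(g,\varphi)_H\Big|\le C\varepsilon\|e(\varphi)\|\qquad\text{for }\varphi\in X(G_2).$$
By Lax–Milgram, $\tilde u=w+v$, where $w\in X(G_2)$ satisfies $\|e(w)\|\le C\varepsilon$, and $v$ is a model solution in $G_2$ with force $g$. This force vanishes for $t\in I_2$.

Lemma 2 bounds $e(D_kv)$ for $k\ge2$. If $\chi_1\in C_c^\infty(I_2)$, then $\chi_1D_kv$ is a model solution in a smaller box, with force $\chi_1'D_kv$. Iterating with nested cutoffs gives
$$\|D'^mDv\|_{Q_1}\le C_m(N+\varepsilon)\qquad\text{for every }m.\tag{16}$$

*Step 2: on $Q_{2\kappa}$ the flow is nearly a shear flow.* Define $\ell$ by $\ell^{d+1}=\kappa^{1/(2p)}$. Fix an integer $m\ge p(d+1)(d+4)$, so that $\ell^m\le\kappa^{(d+4)/2}$. Choose $\Psi\in C_c^\infty(K'_{1/2})$ with integral $1$ and vanishing moments of orders $1,\dots,m-1$. Put $\psi=\ell^{1-d}\Psi(\cdot/\ell)$. Then
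$$\|\psi\|_{C^2}\le C\kappa^{-1/(2p)}.$$
Let $\Gamma$ be the mean of $(D'u)_\psi$ on $Q_{2\kappa}$, and set
$$\delta_0=\kappa N+\kappa^{\frac12-\frac1{2p}}N_\kappa+C_\kappa\varepsilon,$$
with $C_\kappa$ sufficiently large. We claim that
$$\langle Du-(Dv)_\psi\rangle_{Q_{2\kappa}}+\langle(D'v)_\psi-\Gamma\rangle_{Q_{2\kappa}}\le C\delta_0.\tag{17}$$
All terms involving $w$ contribute at most $C_\kappa\varepsilon$. We also use that, for any function $G$, enlarging the range of $x_1$ gives
$$\big\langle\|G(t,x_1,\cdot)\|_{K_1'}\big\rangle_{Q_{2\kappa}}\le C\kappa^{-1/2}\langle G\rangle_{I_{2\kappa}\times K_1}.\tag{18}$$

Let $Z(t,x)=\int Dv(t,x_1,y')\psi(y'-x')\,dy'$. Taylor's formula and (16) give $\|Dv-Z\|_{Q_{1/2}}\le C\ell^m(N+\varepsilon)$. Hence $\langle Dv-Z\rangle_{Q_{2\kappa}}\le C\kappa(N+\varepsilon)$. On $Q_{2\kappa}$ we also have
$$|Z-(Dv)_\psi|\le C\kappa\|\psi\|_{C^1}\|Dv(t,x_1,\cdot)\|_{K_1'}.$$
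With (18), this bounds the first term in (17). For the second, apply (4) to $(D'u)_\psi=-u_{D'\psi}$. Minkowski's inequality and (18) give
$$\langle(D'u)_\psi-\Gamma\rangle_{Q_{2\kappa}}\le C\kappa\|\psi\|_{C^1}\kappa^{-1/2}N_\kappa.$$
This proves (17). In particular,
$$|\Gamma|+\langle(Dv)_\psi\rangle_{Q_{2\kappa}}\le C\langle Du\rangle_{Q_{2\kappa}}+C\delta_0.\tag{19}$$

*Step 3: the refined decomposition.* By Lemma 4,
$$\partial_t(Y+\Pi)=D_1(aD_1Y+g_0+g_1),\qquad g_0=a_*\Gamma,\quad g_1=a_*\big((D'v)_\psi-\Gamma\big)+g_* .$$
The bound on $g_*$ and (17) give $\langle g_1\rangle_{\mathcal C_{2\kappa}}\le C\delta_0$. Since $v=u-u_0-w$ for $t\in I_2$,
$$\int_{G_1}[v(\cdot,x)]_{I_{2\kappa}}^2\,dx\le C(\kappa N_\kappa+\varepsilon)^2.$$
For $x_1\in J_{2\kappa}$, the properties of the kernel $\mathcal G$ therefore give
$$[\Pi(\cdot,x_1)]_{I_{2\kappa}}\le C\kappa^{-\frac1{2p}}(\kappa N_\kappa+\varepsilon),$$
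$$[\Pi(\cdot,x_1)-\Pi(\cdot,0)]_{I_{2\kappa}}\le C\kappa^{\frac12-\frac1{2p}}(\kappa N_\kappa+\varepsilon).$$

If $b\le-2\kappa$, apply Lemma 7 to $Y+\Pi(t,0)$, with $\phi=\Pi-\Pi(t,0)$. Adding $\Pi(t,0)$ does not change $D_1Y$. If $b>-2\kappa$, we must preserve the boundary condition, so we apply Lemma 7 to $Y$, with $\phi=\Pi$. In both cases $\delta\le C\delta_1$, where
$$\delta_1=\delta_0+\kappa^{-\frac1{2p}}N_\kappa1_{\{b>-2\kappa\}}.$$
Extend $D_1\hat Y$ and $D_1\tilde Y$ by zero to $x_1<b$. By (10), $|Du|\le U_1+U_2$ on $B$, where
$$U_1=|D_1\hat Y|+C|\Gamma|,\qquad U_2=|Du-(Dv)_\psi|+|D_1\tilde Y|+C|(D'v)_\psi-\Gamma|.$$
Lemma 7, (17) and (19) give
$$\langle U_1\rangle_{2p,B}\le C\langle Du\rangle_{kB}+C\delta_1,\qquad\langle U_2\rangle_B\le C\delta_1.\tag{20}$$
These constants are independent of $\kappa$.

*Step 4: the wall term is small in $L^p$.* Return to the original variables. Let $M_t$ and $M_x$ be the Hardy–Littlewood maximal operators in $t$ and in $x$. At every point of $B$,
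$$N+N_\kappa\le C(M_tM_xU^2)^{1/2},\qquad\varepsilon\le C(\gamma^\alpha M_{p_0}U+M_2F).$$
For the last term of $\delta_1$, define
$$\mathcal M_\kappa G(x)=\sup\big\{\langle G\rangle_{1,B_r(x)}:\ \operatorname{dist}(x,\partial\Omega)<\kappa r,\ r\le R_0/5\big\},$$
with $\sup\emptyset=0$. Suppose $b>-2\kappa$. In normalized variables, each $(t,x)\in B$ has $\operatorname{dist}(x,\partial\Omega)<3\kappa$ and $K_1\subset B_{3\sqrt d}(x)$. Consequently
$$N_\kappa1_{\{b>-2\kappa\}}\le C(M_t\mathcal M_\kappa U^2)^{1/2}\quad\text{on }B.$$

We claim that
$$|\{\mathcal M_\kappa G>s\}|\le C\kappa\,s^{-1}\|G\|_1.\tag{21}$$
For each $x$ in this set, choose a ball $B_{r_x}(x)$ from the definition on which the mean of $|G|$ exceeds $s$. By Vitali's lemma there is a disjoint subfamily $B_{r_i}(x_i)$ such that each $x$ satisfies $|x-x_i|<3r_i$ and $r_x\le2r_i$ for some $i$.

Choose $y_i\in\partial\Omega$ with $|y_i-x_i|<\kappa r_i$. Each $x$ assigned to $i$ lies within $2\kappa r_i$ of $\partial\Omega\cap B_{5r_i}(y_i)$. By flatness, that part of the boundary lies in a slab of width $10\gamma r_i$. Since $\gamma\le\kappa$, these points occupy measure at most $C\kappa r_i^d$. Summing over $i$ proves (21).

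Interpolating (21) with the trivial $L^\infty$ bound shows that $\mathcal M_\kappa$ has norm at most $C\kappa^{2/p}$ on $L^{p/2}$. Thus
$$\kappa^{-\frac1{2p}}\big\|(M_t\mathcal M_\kappa U^2)^{1/2}\big\|_p\le C\kappa^{\frac1{2p}}\|U\|_p.$$

*Step 5: absorption.* Note that $\frac12-\frac1{2p}\ge\frac1{2p}$. Lemma 1, together with (20), Step 4 and (6), gives
$$\|Du\|_p\le\big(C\kappa^{\frac1{2p}}+C_\kappa\gamma^\alpha\big)\|U\|_p+C_\kappa\|F\|_p+C_{r_1}\|Du\|_2.$$
Insert Lemma 6 and $\|Du\|_2\le C\|F\|_2$. Choose first $\kappa$ and then $\gamma$ small enough to absorb $\|Du\|_p$. These two choices depend only on $d,p,\nu$. ∎

### 5.4. Existence and uniqueness

The tensors $A_\beta=(1-\beta)I+\beta A$, $0\le\beta\le1$, all satisfy (2) and $(B_\gamma)$. Let $\mathcal T_\beta:F\mapsto u$ be the $L^2$ solution operator on the whole time axis. Call $\beta$ *good* if $\mathcal T_\beta$ maps $L^2\cap L^p$ into $L^2(\mathbb R;V_2)\cap L^p(\mathbb R;V_p)$.

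By (13), $\beta=0$ is good. By Proposition 8, the norms of $\mathcal T_\beta$ are bounded uniformly over good $\beta$. So if $\beta$ is good and $|\beta'-\beta|$ is below a fixed positive number, the map
$$u\mapsto\mathcal T_\beta\big(F+(A_\beta-A_{\beta'})Du\big)$$
is a contraction. Its fixed point is $\mathcal T_{\beta'}F$, so $\beta'$ is good. After finitely many steps, $\beta=1$ is good.

Now take data on $(0,T)$. Write $f$ as a divergence and extend $F$ by zero. The solution $\mathcal T_1F$ vanishes for $t<0$ by the energy identity. By (T2), it satisfies the equation for test fields with values in $V_{p'}$. Since $\|F\|_2\le C_{\Omega,T}\|F\|_p$, this proves existence and the estimate for $p>2$. The case $p=2$, and uniqueness for $p\ge2$, follow from the energy theory.

Finally let $p<2$. The tensor $A^*(T-t,x)$ also satisfies $(B_\gamma)$, so the backward adjoint problem is solvable in $L^{p'}(V_{p'})$. By (14), every solution in $L^p(0,T;V_p)$ with $f=0$ satisfies
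$$\|Du\|_p\le C_{\Omega,R_0,T}\|F\|_p.$$
This gives uniqueness. Approximating $F$ by $L^2$ data gives existence. Theorem B is proved. ∎

## References

1. G. Acosta, R. Durán, M. Muschietti, *Solutions of the divergence operator on John domains*, Adv. Math. 206 (2006).
2. D. Bothe, J. Prüss, *$L_p$-theory for a class of non-Newtonian fluids*, SIAM J. Math. Anal. 39 (2007).
3. D. Breit, A. Gaudin, *Optimal regularity results for the Stokes–Dirichlet problem*, arXiv:2511.19091.
4. L. Caffarelli, I. Peral, *On $W^{1,p}$ estimates for elliptic equations in divergence form*, Comm. Pure Appl. Math. 51 (1998).
5. T. Chang, K. Kang, *On Caccioppoli's inequalities of Stokes equations and Navier–Stokes equations near boundary*, arXiv:1806.02516.
6. H. Dong, D. Kim, *$L_p$ solvability of divergence type parabolic and elliptic systems with partially BMO coefficients*, Calc. Var. Partial Differential Equations 40 (2011).
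7. H. Dong, D. Kim, *Weighted $L_q$-estimates for stationary Stokes system with partially BMO coefficients*, J. Differential Equations 264 (2018); arXiv:1702.07045.
8. H. Dong, D. Kim, *Time fractional parabolic equations with partially SMO coefficients*, arXiv, March 2023.
9. H. Dong, D. Kim, T. Phan, *Boundary Lebesgue mixed-norm estimates for non-stationary Stokes systems with VMO coefficients*, arXiv:1910.00380.
10. H. Dong, H. Kwon, *Interior and boundary mixed norm derivative estimates for nonstationary Stokes equations*, arXiv:2308.09220.
11. H. Dong, T. Phan, *Mixed-norm $L_p$-estimates for non-stationary Stokes systems with singular VMO coefficients and applications*, arXiv:1805.04143.
12. J. Geng, Z. Shen, *Resolvent estimates for the Stokes operator in bounded and exterior $C^1$ domains*, arXiv:2401.03222.
13. Y. Giga, H. Sohr, *Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier–Stokes equations in exterior domains*, J. Funct. Anal. 102 (1991).
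14. L. Haardt, *$L^p$-extrapolation via non-local decay estimates: theory and applications to the generalized Stokes operator with rough coefficients*, arXiv:2609.10427.
15. S. Kaplan, *Abstract boundary value problems for linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 20 (1966).
16. P. Kunstmann, L. Weis, *New criteria for the $H^\infty$-calculus and the Stokes operator on bounded Lipschitz domains*, J. Evol. Equ. 17 (2017).
17. S. Liang, *Maximal regularity for the Stokes operator in bounded $C^1$ domains*, arXiv:2611.04464.
18. S. Maryani, H. Saito, *On the $\mathcal R$-boundedness of solution operator families for two-phase Stokes resolvent equations*, arXiv:1606.08625.
19. Z. Shen, *Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains*, Arch. Ration. Mech. Anal. 205 (2012).
20. Z. Shen, *Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain*, arXiv:2609.02552.
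21. V. Solonnikov, *$L_p$-estimates for solutions to the initial boundary-value problem for the generalized Stokes system in a bounded domain*, J. Math. Sci. 105 (2001).
22. E. Stein, *The characterization of functions arising as potentials*, Bull. Amer. Math. Soc. 67 (1961).
23. L. Weis, *Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity*, Math. Ann. 319 (2001).
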